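\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\C{\mathbf C}\def\F{\mathbf F}
\def\P{\mathbf P}\def\k{\mathbf k}\def\bq{\mathbf q}\def\Gm{\mathbb G_{\mathrm m}}
\def\cO{\mathscr O}\def\cI{\mathscr I}\def\cU{\mathscr U}\def\cQ{\mathscr Q}
\def\cR{\mathscr R}\def\cF{\mathscr F}\def\cX{\mathscr X}
\def\fa{\mathfrak a}\def\fS{\mathfrak S}\def\fN{\mathfrak N}\def\fF{\mathfrak F}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\Gr}{\mathsf{Gr}}\newcommand{\CGr}{\mathsf{CGr}}
\newcommand{\LGr}{\mathsf{LGr}}\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\QL}{\mathsf{QL}}\newcommand{\adv}{\mathrm{adv}}
\newcommand{\MGM}{\mathfrak M^{\mathrm{GM}}}\newcommand{\Md}{\mathfrak M^{\mathrm{data}}}
\newcommand{\bS}{\overline{\mathrm S}}\newcommand{\hS}{\widehat{\mathrm S}}
\newcommand{\gquot}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ker}{Ker}
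\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Iso}{Iso}\DeclareMathOperator{\Gen}{Gen}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{Gushel--Mukai varieties: moduli over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Debarre and Kuznetsov presented the moduli stack of smooth Gushel--Mukai varieties of dimension $3$, $4$, or $5$ as the quotient by $\PGL_6$ of a generalized root stack over a scheme of Lagrangian data. We extend their theorem to $\Spec(\Z)$, with no prime inverted, and to all dimensions $1\le n\le 6$. The stack is smooth, separated, and Deligne--Mumford over $\Z$, and for $n\ge3$ its coarse moduli space is a quasiprojective GIT quotient. At the prime $2$, Lagrangians must be equipped with quadratic refinements, and the root stack becomes a stack of factorizations of a quadratic form. The quotient description also covers singular Gushel--Mukai varieties that avoid the vertex of the cone.
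\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\sf Gushel--Mukai (GM) variety} of dimension $n\in\{1,\dots,6\}$ over an algebraically closed field $\k$ is an $n$-dimensional intersection
\begin{equation}\label{eq:gm}
X=\CGr(2,V_5)\cap\P(W)\cap\{q=0\}\subset\P(\k\oplus\bw2V_5)
\end{equation}
of the cone over $\Gr(2,V_5)$ with a linear space of dimension $n+4$ and a quadric. The smooth ones are curves of genus $6$, K3 surfaces of degree $10$, and Fano varieties of degree $10$ and index $n-2$. The definition makes sense in every characteristic, so smooth polarized GM varieties of dimension $n$ form a stack $\MGM_n$ over $\Z$.

The generic fiber of this stack was determined by Debarre and Kuznetsov. In~\cite{DK1}, building on work of O'Grady and Iliev--Manivel, they attach to $X$ a $6$-dimensional space $V_6\supset V_5$ and a Lagrangian subspace $A\subset\bw3V_6$. For $n\ge3$, they show that $X$ is smooth exactly when $A$ has no decomposable vectors. Let $\bS_n$ be the scheme of such pairs $(A,V_5)$ for which $A\cap\bw3V_5$ has dimension $5-n$ or $6-n$. The main result of~\cite{DK2}, Theorem~5.11, says that in characteristic zero and for $n\in\{3,4,5\}$, the stack $\MGM_n$ is the quotient by $\PGL(V_6)$ of a generalized root stack over $\bS_n$, and is separated. That it is smooth and Deligne--Mumford had been shown in~\cite[Proposition~A.2]{KP}. Sixfolds and coarse moduli spaces are treated in~\cite[Corollary~5.13 and Theorem~5.15]{DK2}.

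These proofs use characteristic zero in three ways: they divide by $2$, they invoke O'Grady's results on EPW sextics and their stability~\cite{OG}, and they rely on group schemes being reduced. The closest work in positive characteristic that we know of is due to Fu and Moonen~\cite{FM}. They use Lagrangian data in odd characteristic to pass from fourfolds to sixfolds. They also prove, with some computer algebra, that GM sixfolds and ordinary GM fivefolds have no vector fields in characteristic $p\ge5$, and they leave this question open for fourfolds.

Our goal is to describe $\MGM_n$ over all of $\Spec(\Z)$. The statement of~\cite{DK2} cannot be kept as it is: in characteristic $2$, the Lagrangian of a smooth GM variety \emph{always} contains a decomposable vector (Lemma~\ref{l:always}). Two changes are needed.

The first concerns the Lagrangian Grassmannian. In Section~\ref{s:lag}, we define a {\sf quadratic Lagrangian} as a Lagrangian $A\subset\bw3V_6$ together with quadratic forms that refine certain natural symmetric bilinear forms on $A$. This leads to two smooth $\Z$-schemes $\QL^+$ and $\QL^-$, both equal to $\LGr(\bw3V_6)$ over $\Z[1/2]$. The first governs GM varieties of odd dimension and the second those of even dimension. The conditions defining $\bS_n$ are then applied only to the vectors of $A$ on which the relevant quadratic forms vanish. After normalization, this gives a scheme $\bS_n$ over $\Z$.

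The second concerns the root stack. Theorem~\ref{t:local} shows that the stack of GM data with given Lagrangian data is, locally, the stack of unordered factorizations of an explicit quadratic form in $7-n$ variables into two linear forms. We obtain a stack $\hS_n$ with coarse space $\bS_n$, whose map to $\QL^\pm\times\P(V_6^\vee)$ is modeled in the smooth topology on the multiplication map
\begin{equation*}
[(\P^{6-n}\times\P^{6-n})/\fS_2]\longrightarrow\P(\Sym^2\Z^{7-n}).
\end{equation*}

Our main result, Theorem~\ref{t:main}, states that \emph{for every $n\in\{1,\dots,6\}$, there is an isomorphism
\begin{equation*}
\MGM_n\simeq[\hS_n/\PGL(V_6)]
\end{equation*}
over $\Z$, and $\MGM_n$ is a separated Deligne--Mumford stack, smooth and of finite type over $\Z$.} For $n\ge3$, its coarse moduli space is the GIT quotient $\bS_n\gquot\PGL(V_6)$, which is quasiprojective over $\Z$ (Theorem~\ref{t:coarse}). Over $\Z[1/2]$ and for $n\in\{3,4,5\}$, the stack $\hS_n$ is the root stack or the canonical stack used in~\cite{DK2}, so the statement of Debarre and Kuznetsov holds there unchanged.

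Separatedness rests on two facts. The first is that the open subschemes of $\QL^\pm$ corresponding to smooth GM varieties of dimension at least $3$ are affine (Proposition~\ref{p:affine}). The second is that smooth GM varieties have no vector fields in any characteristic; this is proved in Appendix~\ref{s:app}.

Theorem~\ref{t:local} applies over an arbitrary base and needs no smoothness assumption. It therefore covers singular GM varieties. It also dispenses with the Cartier divisor hypothesis under which GM data are reconstructed from Lagrangian data in~\cite[Section~4.2]{DK2}. Example~\ref{e:cartier} shows that the criterion given there becomes false if this hypothesis is simply dropped.

Several ingredients come from elsewhere. GM data, the Lagrangian $A$, the quadratic forms it carries, and the smoothness criterion are due to Debarre and Kuznetsov in characteristic zero~\cite{DK1,DK2}, and our double covers are integral forms of those in~\cite{DK3}. Generating families are a classical tool of symplectic geometry~\cite{Ho}. The two families of isotropic subspaces of $\bw3V_6$ in characteristic $2$ were used by Eisenbud, Popescu, and Walter to study Enriques surfaces~\cite{EPW}.

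\section{Preliminaries on quadratic forms}

Schemes and stacks are over $\Z$, stacks are taken in the fppf topology, and $\k$ denotes an algebraically closed field. Projective bundles parameterize lines. We write $\Sym^2F^\vee$ for $\Sym^2(F^\vee)$.

\subsection{Quadratic bundles}

A {\sf quadratic bundle} $(F,Q)$ is a vector bundle $F$ with a section $Q$ of $\Sym^2F^\vee$. Its polar form is $b_Q(x,y)=Q(x+y)-Q(x)-Q(y)$. It is {\sf regular} if $b_Q$ is perfect. A regular subbundle of a quadratic bundle is an orthogonal direct summand.

Over $\k$, the {\sf radical} $\rad(Q)=\{x\in\Ker(b_Q)\mid Q(x)=0\}$ is a vector subspace. It equals $\Ker(b_Q)$ in characteristic different from $2$. In characteristic $2$, the form $b_Q$ is alternating and $\rad(Q)$ has codimension at most $1$ in $\Ker(b_Q)$. The {\sf rank} of $Q$ is the codimension of $\rad(Q)$ in $F$. It is lower semicontinuous in families, because the locus $\dim\rad(Q)\ge j$ is the image of a closed subset of a Grassmann bundle.

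A quadratic bundle of rank $s$ on a smooth $\Z$-scheme $U$ defines a morphism from its frame bundle to the affine space of quadratic forms in $s$ variables. We call it {\sf versal} if this morphism is smooth.

\begin{lemm}\label{l:versal}
The bundle $(F,Q)$ is versal if and only if, for each geometric point $u$ of $U$, the map $T_u(U/\Z)\to\Sym^2\Ker(b_{Q_u})^\vee$ obtained by differentiating $Q$ is surjective.
\end{lemm}

\begin{proof}
Infinitesimal changes of frame modify $Q_u$ by the forms $x\mapsto b_{Q_u}(gx,x)$. These are the sums of products $l_1l_2$ with $l_1\in\Ker(b_{Q_u})^\perp$, that is, the quadratic forms vanishing on $\Ker(b_{Q_u})$. So the map is well defined, and the lemma is the differential criterion for smoothness.
\end{proof}

\subsection{The stack of factorizations}

Let $(F,Q)$ be a quadratic bundle of rank $s\ge1$ on $U$ such that $Q$ is nowhere zero. Let
\begin{equation*}
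\widetilde U\subset\P(F^\vee)\times_U\P(F^\vee)
\end{equation*}
be the preimage of the section $[Q]$ of $\P(\Sym^2F^\vee)$ under multiplication. The constant group $\fS_2$ exchanges the two factors, and we set
\begin{equation*}
\Fact(F,Q):=[\widetilde U/\fS_2].
\end{equation*}

\begin{prop}\label{p:fact}
Assume that $U$ is smooth over $\Z$ and $(F,Q)$ is versal. Then $\widetilde U$ is finite over $U$ and smooth over $\Z$, of dimension $\dim(U)-(s-1)(s-2)/2$. The coarse space $\widetilde U/\fS_2$ is the normalization of the reduced subscheme $\{\rk(Q)\le2\}$ of $U$, and the normalization map is bijective on geometric points.
\end{prop}

\begin{proof}
All constructions commute with smooth base change, so by versality it suffices to consider the map $\P^{s-1}\times\P^{s-1}\to\P(\Sym^2\Z^s)$. Its image is the set of forms of rank at most $2$. By unique factorization, its nonempty geometric fibers are the $\fS_2$-orbits. The normal scheme $(\P^{s-1}\times\P^{s-1})/\fS_2$ therefore maps finitely and bijectively onto the image. This map is birational because the generic point has characteristic zero.
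\end{proof}

\begin{rema}\label{r:tame}
If $2$ is invertible, we can write \'etale locally $Q=z_0^2-Q_1(z_1,\dots,z_{s-1})$. Then $\widetilde U$ is the scheme of linear forms $l$ such that $l^2=Q_1$, with the involution $l\mapsto-l$. For $s=2$, we get the root stack along the discriminant. For $s\ge3$ and $Q$ versal, the locus $\{\rk(Q)\le2\}$ is modeled on a Veronese cone. It is then normal and $\Fact(F,Q)$ is its canonical stack.
\end{rema}

For any quadratic bundle $(F,Q)$ on $U$, let $\Iso_d(F,Q)$ be the stack whose objects over $T\to U$ are triples $(W,q,\nu)$, where $(W,q)$ is a regular quadratic bundle of rank $d$ on $T$ and $\nu\colon F_T\to W$ is a linear map with $q\circ\nu=Q$.

\begin{lemm}\label{l:iso}
{\rm(a)} If $(F_0,Q_0)$ is regular of rank $d_0$, then $\Iso_{d_0+d}(F_0\oplus F,Q_0\oplus Q)\simeq\Iso_d(F,Q)$.

{\rm(b)} If $Q$ is nowhere zero, then $\Iso_2(F,Q)\simeq\Fact(F,Q)$.
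\end{lemm}

\begin{proof}
In (a), the map $\nu$ identifies $F_0$ with an orthogonal summand of $W$ and sends $F$ to its orthogonal complement.

For (b), the isotropic lines of a regular quadratic bundle of rank $2$ form an \'etale double cover. Ordering them defines an $\fS_2$-torsor over $\Iso_2(F,Q)$. On this torsor, $W=N_1\oplus N_2$ and $q$ amounts to an isomorphism $N_1\otimes N_2\simeq\cO$. The components $F\to N_i$ of $\nu$ have product $Q$, hence are surjective. Conversely, two invertible quotients $N_i$ of $F$ whose product is $[Q]$ determine a unique such isomorphism. The torsor is therefore $\widetilde U$.
\end{proof}

\subsection{Generating families}\label{s:gen}

Let $E$ be a vector bundle of rank $r$ on a scheme. On $E\oplus E^\vee$, consider the bilinear form
\begin{equation*}
\beta((e,\xi),(e',\xi'))=\xi(e').
\end{equation*}
A {\sf quadratic Lagrangian} in $E\oplus E^\vee$ is a subbundle $A$ of rank $r$ with a quadratic form $q_A$ whose polar form is $\beta|_A$. In particular, $\beta|_A$ is symmetric, so $A$ is Lagrangian for the symplectic form $\beta(a,a')-\beta(a',a)$.

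Over $\k$, we set
\begin{equation}\label{eq:K}
K:=A\cap E^\vee,\qquad K^0:=\{a\in K\mid q_A(a)=0\}=\rad(q_A|_K).
\end{equation}
The projection of a Lagrangian $A$ to $E$ is $K^\perp$. The form $\beta|_A$ descends to a symmetric form $\bar\beta$ on $K^\perp$, and
\begin{equation}\label{eq:graph}
A=\{(e,\xi)\mid e\in K^\perp,\ \xi|_{K^\perp}=\bar\beta(e,-)\}.
\end{equation}

A {\sf generating family} of rank $m$ is a quadratic bundle $(W,q)$ of rank $m$ with a map $\mu\colon W\to E$ such that $(\mu,b_q)\colon W\to E\oplus W^\vee$ is injective on every fiber. The dual map is then surjective, so
\begin{equation}\label{eq:A}
A:=\{(w,\xi)\in W\oplus E^\vee\mid b_q(w,-)=\xi\circ\mu\}
\end{equation}
is a vector bundle of rank $r$. The map $(w,\xi)\mapsto(\mu(w),\xi)$ makes it a subbundle of $E\oplus E^\vee$. Let $\nu\colon A\to W$ be the first projection and set $q_A:=q\circ\nu$. Since $b_q(w,w')=\xi(\mu(w'))$, the pair $(A,q_A)$ is a quadratic Lagrangian.

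Given $(A,q_A)$, we denote by $\Gen_m(A,q_A)$ the stack of generating families of rank $m$ that produce it.

\begin{lemm}\label{l:corank}
Let $(W,\mu,q)$ be a generating family of rank $m$ over $\k$ and set $W_1=\Ker(\mu)$. Then
\begin{align*}
\dim K&=r-m+2\dim W_1-\rk(b_q|_{W_1}),\\
\dim K^0&=r-m+\dim W_1+\dim\rad(q|_{W_1}).
\end{align*}
If $\rad(q|_{W_1})=0$, then $K^0=\mu(W)^\perp$.
\end{lemm}

\begin{proof}
A linear form on $W$ factors through $\mu$ if and only if it vanishes on $W_1$. Hence $\nu$ maps $K$ onto $\Ker(b_q|_{W_1})$ and $K^0$ onto $\rad(q|_{W_1})$. In both cases, the kernel is $\mu(W)^\perp$, which has dimension $r-m+\dim W_1$.
\end{proof}

\begin{lemm}\label{l:stab}
Set $E'=E\oplus\cO e_0$, $A'=A\oplus\cO e_0\subset E'\oplus E'^\vee$, and $q_{A'}=q_A\oplus0$. Then $\Gen_m(A,q_A)\simeq\Gen_{m+1}(A',q_{A'})$.
\end{lemm}

\begin{proof}
We send $(W,\mu,q)$ to $(W\oplus\cO,\mu\oplus\mathrm{id},q\oplus0)$. Conversely, let $(W',\mu',q')$ generate $(A',q_{A'})$. The section $w_0=\nu(e_0)$ satisfies $\mu'(w_0)=e_0$, $b_{q'}(w_0,-)=0$, and $q'(w_0)=0$. So $W'=\mu'^{-1}(E)\oplus\cO w_0$ is canonically of the above form.
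\end{proof}

The next result is a Legendre transformation.

\begin{prop}\label{p:legendre}
Let $(A,q_A)$ be a quadratic Lagrangian and let $c$ be a quadratic form on $E$ such that
\begin{equation*}
\psi\colon A\longrightarrow E^\vee,\qquad(e,\xi)\longmapsto\xi-b_c(e,-)
\end{equation*}
is an isomorphism. Define $Q(e,\xi)=q_A(e,\xi)-c(e)$. Then $\Gen_m(A,q_A)\simeq\Iso_m(A,Q)$. At each geometric point, $\Ker(b_Q)=K$ and $\rad(Q)=K^0$.
\end{prop}

\begin{proof}
For $a=(e,\xi)$ and $a'=(e',\xi')$ in $A$, we have
\begin{equation}\label{eq:bQ}
b_Q(a,a')=\psi(a)(e').
\end{equation}
This gives the last assertion.

Let $(W,\mu,q)$ generate $(A,q_A)$ and put $\tilde q=q-c\circ\mu$, so that $\tilde q\circ\nu=Q$. If $w\in\Ker(b_{\tilde q})$ at some point, then $(w,b_c(\mu(w),-))$ belongs to the space~\eqref{eq:A} and is killed by $\psi$, so $w=0$. Hence $\tilde q$ is regular. Moreover, \eqref{eq:A} gives
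\begin{equation}\label{eq:adjoint}
\psi(a)(\mu(w))=b_{\tilde q}(\nu(a),w).
\end{equation}

Conversely, given an object $(W,\tilde q,\nu)$ of $\Iso_m(A,Q)$, define $\mu$ by~\eqref{eq:adjoint} and put $q=\tilde q+c\circ\mu$. This is a generating family because $\tilde q$ is regular. By~\eqref{eq:bQ} and~\eqref{eq:adjoint}, we have $\mu(\nu(a))=e$. It follows that
\begin{equation*}
b_q(\nu(a),w)=\psi(a)(\mu(w))+b_c(e,\mu(w))=\xi(\mu(w)),\qquad q(\nu(a))=q_A(a).
\end{equation*}
The generated Lagrangian thus contains $A$, hence equals it, and its quadratic form and its projection to $W$ are $q_A$ and $\nu$. The two constructions are mutually inverse.
\end{proof}

\section{The moduli stack of GM varieties}

\subsection{The stack of GM varieties}

A {\sf GM scheme} of dimension $n$ over $\k$ is an intersection~\eqref{eq:gm} that has dimension $n$ and does not contain the vertex of the cone, polarized by $\cO(1)$. A smooth GM variety is a GM scheme, since the tangent space of~\eqref{eq:gm} at the vertex would have dimension at least $n+3$.

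\begin{defi}
The stack $\fN_n$ classifies flat, proper, finitely presented morphisms $\cX\to S$ with a class $H\in\Pic_{\cX/S}(S)$ whose geometric fibers are polarized GM schemes of dimension $n$. For $n=1$, we require $H$ to be the class of $\omega_{\cX/S}$. The open substack of smooth families is $\MGM_n$.
\end{defi}

\subsection{The stack of GM data}

For a bivector $e$, let $e^{[2]}=\frac12e\wedge e$ be its divided square. Its coordinates are Pfaffians, so it is defined over $\Z$. The following is~\cite[Definition~3.3]{DK2}, with quadratic forms in place of their polar forms.

\begin{defi}
A family of {\sf GM data} of dimension $n$ consists of vector bundles $W$ and $V_6$ of ranks $n+5$ and $6$, a subbundle $V_5\subset V_6$ with invertible quotient $L$, and maps
\begin{equation*}
\mu\colon W\to\bw2V_5\otimes L,\qquad\bq\colon V_6\to\Sym^2W^\vee\otimes\det(V_5)\otimes L^{\otimes2}
\end{equation*}
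such that
\begin{equation}\label{eq:plucker}
\bq(v)(w)=v\wedge\mu(w)^{[2]}\qquad\text{for all }v\in V_5.
\end{equation}
Its {\sf GM intersection} is the subscheme of $\P(W)$ cut out by the quadrics $\bq(v)$.
\end{defi}

A unit $u$ defines an automorphism of GM data, acting by $u$ on $V_6$ and by $u^3$ on $W$. Let $\Md_n$ be the rigidification of the stack of GM data along this central $\Gm$ (\cite[Theorem~5.1.5]{ACV}).

We call GM data {\sf framed} if $V_6$ is the trivial bundle $\cO^{\oplus6}$; morphisms of framed data act trivially on $V_6$. Since $\Gm$ acts on $V_6$ with weight $1$, the stack of GM data is $\Md_n\times_{B\PGL_6}B\GL_6$. Hence the stack of framed GM data is a $\PGL(V_6)$-torsor over $\Md_n$.

Locally, we can choose a section $v_0$ with $V_6=V_5\oplus\cO v_0$ and a generator of $\det(V_6)$. These trivialize $L$ and $\det(V_5)$. We then set
\begin{equation*}
E:=\bw2V_5,\qquad E^\vee=\bw3V_5,\qquad q:=\bq(v_0),
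\end{equation*}
and GM data reduce to an arbitrary triple $(W,\mu\colon W\to E,q)$.

Over $\k$, assume that $q$ has no nontrivial zero on $\Ker(\mu)$. Then $\dim\Ker(\mu)\le1$, so $W$ embeds in $\k\oplus E$, and the GM intersection has the form~\eqref{eq:gm} and avoids the vertex. If in addition it has dimension $n$, we say that the data {\sf define a GM scheme}. This is an open condition. We write $G=\Gr(2,V_5)$, and $\gamma\colon X\to G$ for the morphism induced by $\mu$.

\subsection{Equivalence of stacks}

The following extends~\cite[Theorem~3.7]{DK2}.

\begin{theo}\label{t:data}
The stack $\fN_n$ is isomorphic to the open substack of $\Md_n$ formed by the data that define GM schemes.
\end{theo}

\begin{proof}
Consider such data over an affine base, with all bundles trivialized. Set $\mathsf S=\Sym(W^\vee)$, and let $I\subset J\subset\mathsf S$ be the ideals generated by $\bq(V_5)$ and $\bq(V_6)$. On each fiber, $J$ has codimension $4$, so the Pfaffian ideal $I$ has the maximal codimension $3$. By~\cite{BE}, the self-dual complex
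\begin{equation}\label{eq:BE}
0\to\mathsf S(-5)\to V_5^\vee\otimes\mathsf S(-3)\xrightarrow{\ \mu\ }V_5\otimes\mathsf S(-2)\to\mathsf S
\end{equation}
resolves the Cohen--Macaulay ring $\mathsf S/I$ on each fiber, and $q$ is not a zero divisor in that ring. The tensor product of~\eqref{eq:BE} with $q\colon\mathsf S(-2)\to\mathsf S$ thus resolves $\mathsf S/J$ on each fiber. Both complexes are therefore resolutions over the base, and the GM intersection $X$ is flat.

The resolution of $\mathsf S/J$ has length $4<n+4$. It gives $\mathsf S/J=\bigoplus_tH^0(\cO_X(t))$ and $\omega_X\simeq\cO_X(2-n)$, and also $H^1(\cO_X(1))=0$ if $n\ge2$. We obtain a morphism to $\fN_n$.

\emph{Full faithfulness.} The polarized scheme $X$ determines $W$ and $J_2\simeq V_6$. By the resolution, the linear syzygies of $J_2$ form the image of $\mu\colon V_5^\vee\to V_6\otimes W^\vee$. The associated map $V_5^\vee\otimes W\to V_6$ has image $V_5$. Indeed, we would otherwise have $\mu(W)\subset\bw2V_4$ on some fiber, and $I$ would be principal there. So $X$ determines $V_5$ as well.

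Suppose that two families of data define isomorphic objects of $\fN_n$. Locally, we may then identify their bundles $W$, $V_6$, and $V_5$ so that $\bq'=u'\bq$ for a unit $u'$. The alternating matrices of linear forms $\mu$ and $\mu'$ give the same syzygies, so $\mu'=\mu h$ for some $h\in\GL(V_5^\vee)$. Transposing, we get $h^T\mu=\mu h$. Hence $h^T$ induces an endomorphism of degree $0$ of the cokernel $I$ of $\mu$. Since~\eqref{eq:BE} is self-dual, $\Hom(I,\mathsf S)=\mathsf S$, so $h$ is a scalar $u$. By~\eqref{eq:plucker}, we have $u'=u^2$, and rescaling $W$ gives an isomorphism of GM data.

An automorphism of GM data that is trivial on $X$ is scalar on $W$, hence on $V_6$. Compatibility with $\mu$ puts it in $\Gm$. This proves full faithfulness.

\emph{Essential surjectivity.} This is now a local question. Let $(\pi\colon\cX\to S,H)$ be an object of $\fN_n$ with $H$ a line bundle. The sheaf $W^\vee=\pi_*H$ is locally free and commutes with base change, by the vanishing above for $n\ge2$ and by duality for $n=1$. It embeds $\cX$ in $\P(W)$, and we may assume that $W$ is trivial.

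Let $D$ be the open subscheme of the affine space $\Hom(W,E)\times\Sym^2W^\vee$ over $\Z$ formed by the data that define GM schemes. The geometric points of $S$ map to the image of $D$ in the Hilbert scheme of $\P(W)$. So it suffices to prove that $D$ is smooth over the Hilbert scheme. As $D$ is smooth over $\Z$, we only need the tangent map to be surjective at each $\k$-point.

Let $\cQ$ be the tautological quotient bundle on $G$. The normal bundle of $G$ in $\P(E)$ is $\bw2\cQ(1)$. Since $X$ is the proper intersection of $\mu^{-1}(G)$ and $\{q=0\}$, the tangent map is the natural map
\begin{equation*}
(E\otimes W^\vee)\oplus\Sym^2W^\vee\longrightarrow H^0(X,\gamma^*\bw2\cQ(1))\oplus H^0(X,\cO_X(2)).
\end{equation*}
We already know that its second component is surjective.

By Lemma~\ref{l:acm}, the module $\mathsf N=\bigoplus_tH^0(G,\bw2\cQ(t))$ over the coordinate ring $\mathsf R$ of $G$ is maximal Cohen--Macaulay and generated by $E$. The ring $\mathsf S/J$ is the quotient of $\mathsf R[x_0]$ by part of a system of parameters. Hence $\mathsf N\otimes_{\mathsf R}\mathsf S/J$ has depth $n+1\ge2$, and so equals $\bigoplus_tH^0(X,\gamma^*\bw2\cQ(t))$. The first component is therefore surjective too.
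\end{proof}

\subsection{Admissible data}\label{s:adm}

\begin{defi}
GM data are {\sf admissible} if, at each geometric point, every nonzero $w\in\Ker(\mu)$ satisfies $q(w)\ne0$ and $b_q(w,-)\ne0$. They are {\sf ordinary} at the point if $\Ker(\mu)=0$, and {\sf special} otherwise.
\end{defi}

These conditions do not depend on $v_0$. Since $b_q(w,w)=2q(w)$, every GM scheme in characteristic different from $2$ is admissible. In characteristic $2$, we exclude the purely inseparable double covers.

We will use the following observation. The conormal space of $G$ at $[U_2]$ is $V_5\wedge\bw2U_2$, which consists of decomposable vectors. So if $N\subset\bw3V_5$ has no decomposable vectors, then $G\cap\P(N^\perp)$ is smooth of dimension $6-\dim N$. Moreover, $\dim N\le3$, because $\Gr(3,V_5)$ has codimension $3$. (Decomposable vectors are always assumed to be nonzero.)

\begin{lemm}\label{l:chern}
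Assume that $\k$ has characteristic $2$. Let $M=G\cap\P(W_0)$ be smooth of the expected dimension $m\ge1$ and let $q_0\in\Sym^2W_0^\vee$. There is a point $[e]\in M$ such that $b_{q_0}(e,-)$ vanishes on the affine tangent space of $M$ at $[e]$.
\end{lemm}

\begin{proof}
Since $b_{q_0}(e,e)=0$, these linear forms define a section $dq_0$ of $\Omega_M(2)$. The degrees of $c_0(G),\dots,c_6(G)$ are $5,25,57,75,60,30,10$, and $c(M)=c(G)/(1+h)^{6-m}$, where $h$ is the hyperplane class. We get
\begin{equation*}
c_m(\Omega_M(2))=\sum_i(-1)^ic_i(M)(2h)^{m-i}=10,\ 17,\ 20,\ 22,\ 20,\ 22
\end{equation*}
for $m=1,\dots,6$. So $dq_0$ has a zero.
\end{proof}

\begin{coro}\label{c:adm}
Smooth GM varieties are admissible.
\end{coro}

\begin{proof}
Otherwise, $\k$ has characteristic $2$, and $W=\k\oplus W_0$ with $W_0=\mu(W)$ and $q=x_0^2+q_0$. The map $X\to M=G\cap\P(W_0)$ is flat of degree $2$, so $M$ is smooth of dimension $n$. But then $X$ is singular over the zeros of $dq_0$.
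\end{proof}

\subsection{Lagrangian data}\label{s:lag}

From now on, $V_6=\Z^6$ and $\LGr=\LGr(\bw3V_6)$. Let $g\in\mathfrak{gl}(V_6)$ act on $\bw3V_6$ as a derivation, and set
\begin{equation*}
\beta_g(a,a'):=a\wedge g(a')\in\det(V_6).
\end{equation*}
We have $\beta_g(a,a')-\beta_g(a',a)=\tr(g)\,a\wedge a'$, and $\beta_g(a,a)=0$ when $a$ is decomposable. For $g\in\mathfrak{sl}(V_6)$, the form $\beta_g$ is thus symmetric with zero diagonal in the standard basis. So $P_g(a):=\frac12\beta_g(a,a)$ is a quadratic form defined over $\Z$. It vanishes on decomposable vectors.

\begin{defi}
A {\sf quadratic Lagrangian in $\bw3V_6$} over a scheme $S$ is a Lagrangian subbundle $A\subset\bw3V_6\otimes\cO_S$ with a linear map
\begin{equation*}
\mathfrak{gl}(V_6)\otimes\cO_S\longrightarrow\Sym^2A^\vee\otimes\det(V_6),\qquad g\longmapsto q_g,
\end{equation*}
such that $q_g$ has polar form $\beta_g|_A$ for all $g$, and $q_g=P_g|_A$ when $\tr(g)=0$.
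\end{defi}

Fix $g_0$ of trace $1$. The map $g\mapsto q_g$ is determined by $q_{g_0}$, which can be any quadratic form with polar form $\beta_{g_0}|_A$. Quadratic Lagrangians are therefore represented by a scheme $\QL$, affine over $\LGr$ and isomorphic to it over $\Z[1/2]$. The group $\PGL(V_6)$ acts on $\QL$.

Let $V_6=V_5\oplus\cO v_0$, and let $\lambda$ be the equation of $V_5$ with $\lambda(v_0)=1$. We identify $E\oplus E^\vee$ with $\bw3V_6$ by
\begin{equation}\label{eq:split}
(e,\xi)\longmapsto v_0\wedge e-\xi.
\end{equation}
Then
\begin{equation}\label{eq:P}
\beta_{v_0\otimes\lambda}=\beta,\qquad P_{v\otimes\lambda}(e,\xi)=v\wedge e^{[2]}\quad\text{for }v\in V_5.
\end{equation}
With $q_A=q_{v_0\otimes\lambda}$, we recover the notion of Section~\ref{s:gen}. By~\eqref{eq:P}, the subspace $K^0$ of $K=A\cap\bw3V_5$ defined in~\eqref{eq:K} does not depend on $v_0$. We set
\begin{equation*}
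\ell:=\dim K^0.
\end{equation*}
This is a function on $\QL\times\P(V_6^\vee)$. Away from characteristic $2$, it is $\dim(A\cap\bw3V_5)$.

A decomposable vector $a\in A$ is {\sf null} if $q_g(a)=0$ for all $g$, or equivalently for one $g$ of trace $1$. Away from characteristic $2$, every decomposable vector of $A$ is null. Quadratic Lagrangians with no null decomposable vectors form an invariant open subscheme $\QL_\adv\subset\QL$.

Over $\F_2$, the quadratic form $\theta(a)=\beta_{g_0}(a,a)$ on $\bw3V_6$ is independent of $g_0$. It is hyperbolic, since $\theta(e,\xi)=\xi(e)$. Its maximal isotropic subspaces form two disjoint smooth irreducible subvarieties $\OGr^+$ and $\OGr^-$ of $\LGr_{\F_2}$, on which $\dim(A\cap\bw3V_5)$ is respectively even and odd for all $V_5$.

A quadratic Lagrangian in characteristic $2$ satisfies $\theta|_A=2q_A=0$, so $\QL_{\F_2}$ maps to $\OGr^+\sqcup\OGr^-$. We define $\QL^\pm\subset\QL$ as the complement of the preimage of $\OGr^\mp$. We set $\QL^{(n)}=\QL^+$ for $n$ odd and $\QL^{(n)}=\QL^-$ for $n$ even.

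Let $\cI^\pm\subset\cO_\LGr$ be the ideal of $\OGr^\pm$; it contains $2$. The next result says that $\QL^\pm$ is a dilatation, or N\'eron blow up, of $\LGr$.

\begin{prop}\label{p:QL}
The scheme $\QL$ is smooth over $\Z$, of relative dimension $55$. Its open subscheme $\QL^\pm$ is the open subset of the blow up of $\cI^\pm$ on which $2$ generates the ideal of the exceptional divisor. The sheaves $\cI^\pm(1)$ are globally generated.
\end{prop}

\begin{proof}
Choose a constant splitting~\eqref{eq:split}. The standard basis gives dual coordinates $x_i$ on $E$ and $y_i$ on $E^\vee$. For $J\subset\{1,\dots,10\}$, let $(x_i^J,y_i^J)$ be $(y_i,-x_i)$ if $i\in J$ and $(x_i,y_i)$ otherwise. The standard charts
\begin{equation*}
\LGr_J=\{y^J=s\,x^J\mid s\text{ a symmetric matrix}\}
\end{equation*}
cover $\LGr$. The form $\beta(a,a')$ is the sum of $\sum_iy_i^J(a)x_i^J(a')$ and the polar form of $\sum_{i\in J}x_iy_i$. So the form
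\begin{equation}\label{eq:QJ}
Q_J:=q_A-\sum_{i\in J}x_iy_i
\end{equation}
identifies the preimage of $\LGr_J$ in $\QL$ with the affine space of quadratic forms in $x^J$, and $s$ is the matrix of the polar form of $Q_J$. In other words, this preimage is $\Spec\Z[s_{ij},s_{ii}/2]$.

On $\LGr_J$, the ideal of $\OGr^+\sqcup\OGr^-$ is $(2,s_{11},\dots,s_{10,10})$. Only the component of sign $(-1)^{|J|}$ meets this chart, because its members are transverse to $\{x^J=0\}$, which meets $\bw3V_5$ in dimension $10-|J|$. This proves the first two assertions.

Let $p_J$ be the Pl\"ucker coordinate whose nonvanishing defines $\LGr_J$. Up to sign, $p_{J'}/p_J$ is the principal minor of $s$ indexed by the symmetric difference of $J$ and $J'$. Alternating matrices of odd size have determinant zero. Hence $\cI^+(1)$ is generated by all the $2p_J$ and by the $p_J$ with $|J|$ odd. The same holds for $\cI^-(1)$ with $|J|$ even.
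\end{proof}

\section{Relation between families of GM and Lagrangian data}

\subsection{From GM data to Lagrangian data}

Let $\fF_n$ be the stack of framed admissible GM data of dimension $n$, and set
\begin{equation*}
B_n:=\{\ell\le6-n\}\subset\QL^{(n)}\times\P(V_6^\vee).
\end{equation*}
We will see in the proof of Theorem~\ref{t:local} that $\ell$ is upper semicontinuous, so that $B_n$ is open.

\begin{prop}\label{p:a}
Consider framed GM data such that $(W,\mu,q)$ is a generating family. The quadratic Lagrangian it generates does not depend on the local choices and lies in $\QL^{(n)}$. We have $\ell\ge5-n$, and the data are admissible if and only if $\ell\le6-n$. In that case, they are ordinary where $\ell=5-n$ and special where $\ell=6-n$, and $K^0=\mu(W)^\perp$.
\end{prop}

\begin{proof}
Replace $v_0$ with $v_0+v$, where $v\in V_5$. Then $q$ becomes $q+v\wedge\mu^{[2]}$, and the coordinates $(e,\xi)$ in~\eqref{eq:split} become $(e,\xi+v\wedge e)$. Both sides of the equation in~\eqref{eq:A} change by $v\wedge\mu(w)\wedge\mu(-)$, so $A$ and $\nu$ are unchanged. The form $q_A$ changes by $P_{v\otimes\lambda}$, as it should by~\eqref{eq:P}.

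Multiplying $v_0$ by a unit divides $\mu$, $e$, and the $\det(V_5)$-valued form $q$ by that unit. This preserves $A$ and the $\det(V_6)$-valued form $q_A$. The choice of a generator of $\det(V_6)$ plays no role.

The other assertions follow from Lemma~\ref{l:corank} with $r-m=5-n$. Note that $\rk(b_q|_{W_1})$ is even in characteristic $2$.
\end{proof}

We obtain a morphism $\fa\colon\fF_n\to B_n$. The construction is functorial in $V_6$ and compatible with the central $\Gm$, so $\fa$ is $\PGL(V_6)$-equivariant.

\subsection{From Lagrangian data to GM data}

\begin{theo}\label{t:local}
Let $n\in\{1,\dots,6\}$. Each point of $B_n$ has a Zariski neighborhood $U$ carrying a versal quadratic bundle $(F,Q)$ of rank $7-n$ such that $\rk(Q)=7-n-\ell$ at each geometric point and
\begin{equation*}
\fa^{-1}(U)\simeq\Fact(F,Q)
\end{equation*}
as stacks over $U$.
\end{theo}

\begin{proof}
Let $u$ be any point of $\QL^{(n)}\times\P(V_6^\vee)$, with residue field $\kappa$. We work on a neighborhood $U$ of $u$, which we shrink as needed. We choose $v_0$ and a basis of $V_5$ pulled back from an open subset of $\P(V_6^\vee)$. Let $(A,q_A)$ be the universal quadratic Lagrangian.

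\emph{Step 1: a transverse form.} If $n$ is odd, set $(E',A',q_{A'})=(E,A,q_A)$ and $d=n+5$. If $n$ is even, define $(E',A',q_{A'})$ as in Lemma~\ref{l:stab} and set $d=n+6$. In both cases, $d$ is even, $A'$ has rank $d+5-n$, and the spaces $K$ and $K^0$ are unchanged.

By~\eqref{eq:graph}, a quadratic form $c$ on $E'$ satisfies the hypothesis of Proposition~\ref{p:legendre} at $u$ if and only if $\bar\beta-b_c$ is nondegenerate on $K^\perp\subset E'_u$. Such a form clearly exists if $\kappa$ has characteristic different from $2$. In characteristic $2$, the form $\bar\beta$ is alternating, and $K^\perp$ has even dimension by the definition of $\QL^{(n)}$. Every alternating form is a polar form, so $c$ exists again.

Extend $c$ to $U$. Proposition~\ref{p:legendre} gives a quadratic form $Q'$ on $A'$ with radical $K^0$ at each geometric point. In particular, $\ell$ is upper semicontinuous. From now on, we assume $U\subset B_n$. By Proposition~\ref{p:a}, Lemma~\ref{l:stab}, and Proposition~\ref{p:legendre},
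\begin{equation*}
\fa^{-1}(U)=\Gen_{n+5}(A,q_A)\simeq\Iso_d(A',Q').
\end{equation*}

\emph{Step 2: versality.} At a geometric point of $U$, let $\delta$ be a quadratic form on $A$. Since $A$ is Lagrangian, there is a linear map $\phi\colon A\to E\oplus E^\vee$ such that
\begin{equation*}
\beta(a,\phi(a'))-\beta(\phi(a'),a)=b_\delta(a,a').
\end{equation*}
Over $\k[\epsilon]/\epsilon^2$, equip the subbundle $\{a+\epsilon\phi(a)\}$ with the quadratic form
\begin{equation*}
q_A(a)+\epsilon\bigl(\delta(a)+\beta(\phi(a),a)\bigr).
\end{equation*}
Its polar form is $\beta(a+\epsilon\phi(a),a'+\epsilon\phi(a'))$, so it defines a tangent vector to $\QL$.

For $a\in K$, we have $\beta(-,a)=0$. Also, the $E$-component of $a+\epsilon\phi(a)$ is divisible by $\epsilon$, so any quadratic form on $E'$ vanishes on it. The derivative of $Q'$ along this tangent vector therefore restricts to $\delta|_K$ on $K=\Ker(b_{Q'})$. By Lemma~\ref{l:versal}, $Q'$ is versal.

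\emph{Step 3: reduction to rank $2$.} We have $\rk(Q')=d+5-n-\ell\ge d-1$, so $b_{Q'}$ has rank at least $d-2$. Since $d-2$ is even, $A'_u$ has a regular subspace of dimension $d-2$ over $\kappa$. Extend it to a regular subbundle of $A'$, and let $(F,Q)$ be its orthogonal complement.

The bundle $F$ has rank $7-n$, and $\rk(Q)=7-n-\ell\ge1$. The form $Q$ is versal by Lemma~\ref{l:versal}, because $\Ker(b_Q)=\Ker(b_{Q'})$. Lemma~\ref{l:iso} gives $\Iso_d(A',Q')\simeq\Fact(F,Q)$.
\end{proof}

\subsection{Smoothness}

The following criterion is a form of~\cite[Theorem~3.16]{DK1} valid in all characteristics.

\begin{prop}\label{p:smooth}
Consider admissible GM data of dimension $n$ over $\k$. Their GM intersection $X$ is smooth of dimension $n$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] Every null decomposable vector of $A$ spans $\bw3U_3$ for a subspace $U_3\subset V_5$ such that $q$ has no nontrivial zero on $\mu^{-1}(\bw2U_3)$.
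\end{itemize}
For $n\ge3$, this means that $A$ has no null decomposable vectors.
\end{prop}

\begin{proof}
Let $[w]\in X$. By admissibility, $\mu(w)\ne0$, so $\mu(w)$ spans $\bw2U_w$ for a plane $U_w\subset V_5$. The map $v\mapsto b_{\bq(v)}(w,-)$ from $V_6$ to $W^\vee$ vanishes on $U_w$, and $X$ has dimension at least $n$ at $[w]$. By the Jacobian criterion, $X$ fails to be smooth of dimension $n$ at $[w]$ exactly when
\begin{equation}\label{eq:bad}
b_{\bq(v)}(w,-)=0\quad\text{for some }v\in V_6\smallsetminus U_w.
\end{equation}

Suppose first that $v=v_0+v'$ with $v'\in V_5$. The equation reads $b_q(w,-)=\xi\circ\mu$ with $\xi=-v'\wedge\mu(w)$. It says that $a=v\wedge\mu(w)$ lies in $A$ and $\nu(a)=w$, and then $q_A(a)=q(w)$. Every decomposable vector outside $\bw3V_5$ has the form $(v_0+v')\wedge e$ with $e\in E$ decomposable. So~\eqref{eq:bad} has a solution with $[w]\in X$ and $v\notin V_5$ if and only if $A$ has a null decomposable vector outside $\bw3V_5$.

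Suppose now that $v\in V_5$. The equation says that $v\wedge\mu(w)$ lies in $\mu(W)^\perp=K^0$. The decomposable vectors of $K^0$ are the null decomposable vectors of $A$ contained in $\bw3V_5$. So a solution exists if and only if there are such a vector, spanning $\bw3U_3$, and a nonzero $w\in\mu^{-1}(\bw2U_3)$ with $q(w)=0$. This proves the criterion.

Finally, if $\bw3U_3\subset K^0$, then $\mu(W)$ and $\bw2U_3$ both lie in the $9$-dimensional space $(\bw3U_3)^\perp$. Hence $\dim\mu^{-1}(\bw2U_3)\ge n-1$, and $q$ has a nontrivial zero on this space when $n\ge3$.
\end{proof}

\begin{rema}\label{r:small}
For $n\le2$, the condition on $U_3$ in $(*)$ can also be read on the Lagrangian data, because $\mu(W)=(K^0)^\perp$. It holds if and only if either $\bw2U_3\cap(K^0)^\perp=0$, or $\ell=5-n$ and this intersection is a line $\k e$ with $q_A(e,\xi)\ne0$ for $(e,\xi)\in A$.
\end{rema}

\section{Descriptions as global quotients}

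We use the following result of Seshadri~\cite{Se} and Alper~\cite[Theorems~6.3.3, 8.3.2, 9.1.4, and~9.7.5]{Al}.

\begin{theo}\label{t:git}
Let a reductive group scheme $\Gamma$ over $\Z$ act on a finitely generated $\Z$-algebra $R$. Then $R^\Gamma$ is finitely generated. If all geometric points of $\Spec(R)$ have finite stabilizers, the morphism $[\Spec(R)/\Gamma]\to\Spec(R^\Gamma)$ is separated, is a homeomorphism, and is a coarse moduli space.
\end{theo}

\subsection{The moduli stack of quadratic Lagrangians}

\begin{lemm}\label{l:always}
In characteristic $2$, every $A\in\OGr^\pm(\k)$ contains a decomposable vector.
\end{lemm}

\begin{proof}
The condition is closed, so we may fix $V_5$ and assume $\dim K\le1$. We may also assume that $K$ has no decomposable vectors, so that $M=G\cap\P(K^\perp)$ is smooth.

The form $\bar\beta$ on $K^\perp$ is alternating, hence a polar form. By Lemma~\ref{l:chern}, there is a point $[e]\in M$ such that $\bar\beta(e,-)$ is conormal to $M$. This means that $\bar\beta(e,e')=-v\wedge e\wedge e'$ on $K^\perp$ for some $v\in V_5$. By~\eqref{eq:graph} and~\eqref{eq:split}, $(v_0+v)\wedge e\in A$.
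\end{proof}

\begin{lemm}\label{l:lift}
Assume that $\k$ has positive characteristic and let $\Lambda$ be its ring of Witt vectors. A $\k$-point of $\LGr$ with a decomposable vector lifts to a $\Lambda$-point with a decomposable vector. The same holds for $\QL$ and null decomposable vectors.
\end{lemm}

\begin{proof}
Using $\GL_6(\Lambda)$, we may assume that the vector has coordinate $x_1=1$ and all other coordinates zero. If $A\in\LGr_J$, this forces $1\notin J$. On this chart, the vector belongs to $A$ if and only if the first row of $s$ vanishes. It belongs to $A$ and is null if and only if the form~\eqref{eq:QJ} does not involve $x_1$. Both conditions can be preserved in a lifting.
\end{proof}

\begin{prop}\label{p:affine}
The schemes $\QL^\pm_\adv:=\QL^\pm\cap\QL_\adv$ are affine.
\end{prop}

\begin{proof}
Lagrangians with a decomposable vector form a hypersurface $\Sigma\subset\LGr_\Q$ (\cite[Lemma~5.4]{DK2}). Let $\Delta\in H^0(\LGr,\cO(d))$ be an equation of $\Sigma$ that is divisible by no prime. Let $m^\pm$ be the largest integer such that $\Delta$ is a section of $(\cI^\pm)^{m^\pm}(d)$. Lemmas~\ref{l:always} and~\ref{l:lift} give $m^\pm\ge1$.

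We claim that $m^++m^-\le d$. Choose $A\in\LGr(\overline\F_2)$ with $\Delta(A)\ne0$. The form $\theta|_A$ is nonzero and has zero polar form, so it is the square of a linear form. Let $A_0\subset A$ be the kernel of this linear form. The Lagrangians containing $A_0$ form a line $\P(A_0^\perp/A_0)$ through $A$. The two maximal isotropic subspaces containing $A_0$ are points of this line, one on $\OGr^+$ and the other on $\OGr^-$. The restriction of $\Delta$ to the line is nonzero and vanishes at these points to orders at least $m^+$ and $m^-$. The claim follows, and so
\begin{equation*}
0<m^\pm<d.
\end{equation*}

Fix a sign and write $m=m^\pm$. The blow up $Y$ of $\cI^\pm$ is regular and projective over $\Z$, with irreducible exceptional divisor $D$. Let $H$ be the pullback of the Pl\"ucker class. The closure $\overline\Sigma$ of $\Sigma$ in $Y$ has class
\begin{equation*}
dH-mD=(d-m)H+m(H-D).
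\end{equation*}
By Proposition~\ref{p:QL}, the classes $H$ and $H-D$ embed $Y$ in a product of two projective spaces. So $\overline\Sigma$ is ample and $Y\smallsetminus\overline\Sigma$ is affine.

By the same proposition, $\QL^\pm$ is the complement in $Y$ of the effective Cartier divisor $\operatorname{div}(2)-D$. Hence $\QL^\pm\smallsetminus\overline\Sigma$ is affine. It equals $\QL^\pm_\adv$ by Lemma~\ref{l:lift}.
\end{proof}

\begin{prop}\label{p:sep}
The stacks $[\QL^\pm_\adv/\PGL(V_6)]$ are separated. Their coarse moduli spaces $\mathbf M^\pm$ are affine and of finite type over $\Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:affine} and Theorem~\ref{t:git}, it suffices to show that each $\k$-point has finite stabilizer. If not, the stabilizer contains a subgroup $\Gamma$ isomorphic to $\mathbb G_{\mathrm a}$ or $\Gm$. By Borel's theorem, $\Gamma$ fixes a hyperplane $V_5$.

The space $K^0\subset\bw3V_5$ has no decomposable vectors, so $\ell\le3$. Choose $n\in\{5-\ell,6-\ell\}$ with $\QL^{(n)}=\QL^\pm$; then $2\le n\le6$. By Theorem~\ref{t:local} and Proposition~\ref{p:fact}, exactly one isomorphism class of objects of $\fF_n(\k)$ lies over our point of $B_n$. It defines a smooth GM variety $X$ by Proposition~\ref{p:smooth}.

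By this uniqueness, each element of $\Gamma(\k)$ is induced by a polarized automorphism of $X$. But the group of polarized automorphisms is finite by Theorem~\ref{t:vf}, a contradiction.
\end{proof}

\subsection{The moduli stack of GM varieties}

Let $Z_n$ be the normalization of the reduced subscheme
\begin{equation*}
\bigl\{\ell\in\{5-n,6-n\}\bigr\}\subset\QL^{(n)}\times\P(V_6^\vee).
\end{equation*}
The normalization map is bijective, and is an isomorphism over $\Z[1/2]$ (Proposition~\ref{p:fact} and Remark~\ref{r:tame}).

By Theorem~\ref{t:local}, the stacks $\Fact(F,Q)$ glue to a stack $\widehat Z_n$ over $B_n$, which carries an action of $\PGL(V_6)$ and is equivariantly isomorphic to $\fF_n$. By Proposition~\ref{p:fact}, it is smooth over $\Z$, and $\widehat Z_n\to Z_n$ is a proper coarse moduli space whose formation commutes with flat base change. For $n=6$, it is a gerbe under the constant group $\fS_2$.

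For $n\le5$, the gluing and the action are unique, so they depend only on the Lagrangian data. Indeed, $\Fact(F,Q)\to Z_n$ is then an open embedding on the dense open substack where the two factors are distinct. Two morphisms over $Z_n$ between such stacks agree there. Their scheme of $2$-isomorphisms is finite over the source, which is normal, so they are uniquely isomorphic. The same argument applies to the action map.

Let $\bS_n\subset Z_n$ be the locus where condition $(*)$ holds, and let $\hS_n\subset\widehat Z_n$ be its preimage. They are open by Proposition~\ref{p:smooth}. For $n\ge3$, the scheme $\bS_n$ is the part of $Z_n$ lying over $\QL_\adv$. For $n\le2$, it is described in Remark~\ref{r:small}. By Remark~\ref{r:tame}, for $n\in\{3,4,5\}$, the generic fibers of $\bS_n$ and $\hS_n$ are the objects with the same names in~\cite{DK2}.

\begin{theo}\label{t:main}
For every $n\in\{1,\dots,6\}$, there is an isomorphism of stacks over $\Z$
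\begin{equation*}
\MGM_n\simeq[\hS_n/\PGL(V_6)].
\end{equation*}
It extends to an open embedding of the stack of admissible GM schemes of dimension $n$ into $[\widehat Z_n/\PGL(V_6)]$.

The stack $\MGM_n$ is a separated Deligne--Mumford stack, smooth and of finite type over $\Z$. Its fibers are geometrically irreducible of dimension $25-(5-n)(6-n)/2$.
\end{theo}

\begin{proof}
The open substack of admissible data in $\Md_n$ is
\begin{equation*}
[\fF_n/\PGL(V_6)]\simeq[\widehat Z_n/\PGL(V_6)].
\end{equation*}
Theorem~\ref{t:data} gives the open embedding. By Corollary~\ref{c:adm} and Proposition~\ref{p:smooth}, it identifies $\MGM_n$ with $[\hS_n/\PGL(V_6)]$.

By Propositions~\ref{p:fact} and~\ref{p:QL}, the stack $\hS_n$ is smooth and of finite type over $\Z$, of relative dimension $60-(5-n)(6-n)/2$. Each geometric fiber of $\MGM_n$ is nonempty by Bertini's theorem. It is irreducible because it is the image of an open subset of the affine space of pairs $(\mu,q)$. By Theorem~\ref{t:vf}, all automorphism group schemes are unramified, so the stack is Deligne--Mumford.

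For $n\ge3$, the morphism $\hS_n\to\QL^{(n)}_\adv$ is separated. Hence so is $\MGM_n\to[\QL^{(n)}_\adv/\PGL(V_6)]$, whose target is separated by Proposition~\ref{p:sep}.

For $n\le2$, smooth GM varieties are curves of genus $6$ or K3 surfaces, so they are not ruled. By~\cite[Theorem~2]{MM}, an isomorphism between the generic fibers of two smooth polarized families over a discrete valuation ring extends when a special fiber is not ruled. This is the valuative criterion of separatedness.
\end{proof}

\subsection{Coarse moduli spaces}

Let $n\ge3$, and let $Y_n$ be the normalization of the reduced closed subscheme $\{\ell\ge5-n\}$ of $\QL^{(n)}_\adv\times\P(V_6^\vee)$. It is projective over the affine scheme $\QL^{(n)}_\adv$ and contains $\bS_n$ as an invariant open subset. The pullback to $Y_n$ of $\cO_{\P(V_6^\vee)}(6)$ is ample and $\PGL(V_6)$-linearized.

\begin{theo}\label{t:coarse}
For $n\in\{3,4,5,6\}$, all points of $Y_n$ are stable. The coarse moduli space of $\MGM_n$ is the open subscheme
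\begin{equation*}
\mathbf M^{\mathrm{GM}}_n=\bS_n\gquot\PGL(V_6)
\end{equation*}
of $Y_n\gquot\PGL(V_6)$. It is quasiprojective over $\Z$.
\end{theo}

\begin{proof}
Set $\Gamma=\PGL(V_6)$ and $R=\bigoplus_{t\ge0}H^0(Y_n,\cO(6t))$. The scheme $\Spec(R)$ maps equivariantly to $\QL^{(n)}_\adv$, so its stabilizers are finite. By Theorem~\ref{t:git}, the invariant closed subset $V(R_{>0})$ is the preimage of a closed subset of $\Spec(R^\Gamma)$. Hence $Y_n$ is covered by affine open subsets $\{f\ne0\}$, where $f$ is a homogeneous invariant of positive degree.

Applying Theorem~\ref{t:git} to these subsets, we see that all points are stable and that $\Proj(R^\Gamma)$ is the coarse moduli space of $[Y_n/\Gamma]$. It is quasiprojective over $\Z$ because $R^\Gamma$ is finitely generated. The image of $\bS_n$ is open and is the coarse moduli space of $[\bS_n/\Gamma]$.

Finally, $\hS_n\to\bS_n$ and $\Gamma\times\hS_n\to\Gamma\times\bS_n$ are coarse moduli spaces. So $[\hS_n/\Gamma]$ and $[\bS_n/\Gamma]$ have the same geometric points and the same morphisms to algebraic spaces.
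\end{proof}

\section{Applications}

\subsection{Smooth models and complete families}

\begin{coro}
Let $S$ be a normal integral scheme. Every isomorphism between the generic fibers of two families of smooth polarized GM varieties over $S$ extends uniquely over $S$.
\end{coro}

\begin{proof}
By Theorem~\ref{t:main}, the scheme of isomorphisms is finite over $S$.
\end{proof}

In particular, a polarized GM variety has at most one smooth GM model over a discrete valuation ring, whatever the residue characteristic. The next statement was known over $\C$ (\cite[Section~6.2]{DK2}).

\begin{coro}
In a family of smooth GM varieties of dimension $n\ge3$ over a proper connected $\k$-scheme, the quadratic Lagrangians of the closed fibers all lie in one $\PGL(V_6)$-orbit.
\end{coro}

\begin{proof}
The image of the base in the affine scheme $\mathbf M^\pm_\k$ of Proposition~\ref{p:sep} is a point.
\end{proof}

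\subsection{Lifting families of Lagrangian data}

Theorem~\ref{t:local} tells us which families of Lagrangian data come from GM data, with no assumption on the special locus.

\begin{coro}\label{c:lift}
Let $T$ be a strictly henselian local scheme. A morphism $T\to B_n$ comes from a family of admissible GM data if and only if the pullback of $Q$ to $T$ is a product of two linear forms.
\end{coro}

\begin{proof}
All $\fS_2$-torsors and all line bundles on $T$ are trivial.
\end{proof}

In characteristic zero, Debarre and Kuznetsov consider the map $\varphi\colon A\to E$, of rank $n+5$, and the ideal of its minors of size $n+5$. They show that this ideal is a square if the family comes from smooth GM data. They prove the converse when it is the square of an invertible ideal, and they suggest in~\cite[Section~1]{DK2} that invertibility may be only a technical requirement. It cannot be omitted.

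\begin{exam}\label{e:cartier}
Take $n=4$ and $T=\Spec(\C[x,y]/(x,y)^3)$. Choose a complex point of $\bS_4$ with $\ell=2$, corresponding to a smooth special fourfold. By versality, there is a morphism $T\to B_4$ centered at this point such that, in a suitable basis,
\begin{equation*}
Q=z_0^2-(xy\,z_1^2+x^2z_1z_2+y^2z_2^2).
\end{equation*}
By~\eqref{eq:bQ}, the maps $\varphi$ and $b_Q$ have isomorphic cokernels, hence the same Fitting ideals. So $\det(\varphi)=0$, and the minors of size $9$ of $\varphi$ generate $(x,y)^2$, which is a square. However, a factorization of $Q$ would make $xy$ the square of an element of $\C[x,y]/(x,y)^3$, which it is not. By Corollary~\ref{c:lift}, this family does not come from GM data.
\end{exam}

\appendix
\section{Vector fields on GM varieties}\label{s:app}

We work over an algebraically closed field $\k$ of any characteristic.

\begin{theo}\label{t:vf}
Every smooth GM variety $X$ satisfies $H^0(X,T_X)=0$.
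\end{theo}

For sixfolds and ordinary fivefolds in characteristic at least $5$, this is proved in~\cite{FM}. We adapt the classical induction of Kodaira and Spencer for hypersurfaces.

We use three known results, all valid in every characteristic.
\begin{itemize}
\item Bott's formula for the cohomology of $\Omega^j(t)$ on a projective space.
\item Dominant line bundles on a flag variety have no higher cohomology, and the multiplication maps between their spaces of sections are surjective (\cite[II.4.5 and II.14.20]{Ja}).
\item The cycle map from $\mathrm{CH}^*(G)\otimes\k$ to the Hodge cohomology of $G$ is a ring isomorphism. In particular, $H^j(G,\Omega^i)=0$ for $i\ne j$ (\cite[II.6.18]{Ja} and \cite[Proposition~8.1]{To}).
\end{itemize}

\subsection{The Grassmannian}

Let $\cU$ be the tautological subbundle on $G$ and set $\cR=\cQ^\vee$, so that $\Omega_G=\cU\otimes\cR$. We compute cohomology after pulling back to $\P_G(\cU)$, where $\cU$ has a line subbundle $L_1$ with quotient $L_2$. Set
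\begin{equation*}
\langle a,b\rangle_j:=L_1^a\otimes L_2^b\otimes\bw j\cR.
\end{equation*}
The projection $\pi\colon\P_G(\cU)\to\P(V_5)$ is a $\P^3$-bundle with $\Omega_\pi=L_2\otimes\cR$. By Bott's formula, $R\pi_*\langle a,b\rangle_j$ is zero if $0\le b\le3$ and $b\ne j$. It is $\cO(-a)[-j]$ if $b=j$, and $\Omega^{j+1}_{\P^4}(j+1-a)$ if $b=-1$. So $\langle a,b\rangle_j$ is acyclic in each of the following cases:
\begin{equation}\label{eq:acyclic}
\begin{gathered}
0\le b\le3\text{ and }b\ne j;\qquad b=j\text{ and }1\le a\le4;\\
b=-1\text{ and }0\le a\le j.
\end{gathered}
\end{equation}

\begin{lemm}\label{l:acm}
The module $\bigoplus_tH^0(G,\bw2\cQ(t))$ is maximal Cohen--Macaulay and is generated by $H^0(G,\bw2\cQ)=\bw2V_5$.
\end{lemm}

\begin{proof}
We have $\bw2\cQ(t)=\cR(t+1)$. For $-4\le t\le-1$, this bundle is acyclic by~\eqref{eq:acyclic}. For $t=-5$, its Serre dual $\langle0,0\rangle_2$ is acyclic.

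For $t\ge0$, the bundles $\bw2\cQ(t)$ and $\cQ(t)$ are direct images of dominant line bundles, so they have no higher cohomology. With Serre duality, this shows that no twist of $\bw2\cQ$ has intermediate cohomology, and that negative twists have no sections. Generation follows from the surjectivity of the multiplication maps.
\end{proof}

\begin{lemm}\label{l:table}
The bundles $\Omega_G^2(1)$, $\Omega_G^3(1)$, $\Omega_G^4(t)$ for $t\in\{1,2\}$, and $\Omega_G^5(t)$ for $1\le t\le4$ are acyclic.
\end{lemm}

\begin{proof}
The pullback of $\Omega^i_G(t)$ is filtered by the bundles $L_1^{i_1-t}\otimes L_2^{i_2-t}\otimes\bw{i_1}\cR\otimes\bw{i_2}\cR$ with $i_1+i_2=i$. We have $\bw3\cR=L_1\otimes L_2$ and $\bw2\cR=L_1\otimes L_2\otimes\cQ$. Through short exact sequences, $\cQ$ is built from $\cO,L_1,L_2$, and $\cR$ from their duals. Expanding one of the two exterior powers in this way, we find that our bundles are built from the following pieces:
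\begin{equation*}
\begin{array}{l|l}
\Omega^2(1)&\langle1,-1\rangle_2,\ \langle-1,1\rangle_2,\ \langle0,0\rangle_1,\ \langle-1,0\rangle_1,\ \langle0,-1\rangle_1\\[2pt]
\Omega^3(1)&\langle3,0\rangle_0,\ \langle0,3\rangle_0,\ \langle2,1\rangle_1,\ \langle3,1\rangle_1,\ \langle2,2\rangle_1,\ \langle1,2\rangle_1,\ \langle1,3\rangle_1\\[2pt]
\Omega^4(1)&\langle3,1\rangle_1,\ \langle1,3\rangle_1,\ \langle2,2\rangle_2,\ \langle3,2\rangle_2,\ \langle2,3\rangle_2\\[2pt]
\Omega^4(2)&\langle2,0\rangle_1,\ \langle0,2\rangle_1,\ \langle1,1\rangle_2,\ \langle2,1\rangle_2,\ \langle1,2\rangle_2\\[2pt]
\Omega^5(t)&\langle4-t,3-t\rangle_2,\ \langle3-t,4-t\rangle_2.
\end{array}
\end{equation*}
All of them satisfy~\eqref{eq:acyclic}.
\end{proof}

\begin{lemm}\label{l:KAN}
We have $H^j(G,\Omega^i(t))=0$ for $t<0$ and $i+j<6$.
\end{lemm}

\begin{proof}
We prove the Serre dual statement: $H^j(G,\Omega^i(t))=0$ for $t>0$ and $j\ge7-i$. For $i=6$, it follows from~\eqref{eq:BE}.

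Suppose that a bundle $\cF$ satisfies $H^j(\cF(r-j))=0$ for all $j\ge j_0$. The Koszul complex of the Pl\"ucker coordinates shows that the same holds with $r+1$ in place of $r$. Hence $H^j(\cF(t))=0$ for $j\ge j_0$ and $t\ge r-j$.

We apply this to $\cF=\Omega^i$ and $j_0=7-i$, with $r=6,6,5,5,6$ for $i=1,2,3,4,5$ respectively. The hypothesis involves three kinds of groups: groups covered by Lemma~\ref{l:table}, groups $H^j(\Omega^i)$ with $j\ne i$, and the groups $H^6(\Omega^3(-1))$ and $H^6(\Omega^4(-1))$, whose duals are covered by Lemma~\ref{l:table}. The remaining twists $0<t<r-j$ are also covered by that lemma.
\end{proof}

\subsection{Linear sections}

If $Y'\subset Y$ is a smooth divisor of degree $e$ in a smooth polarized variety, there are exact sequences
\begin{gather}
0\to\Omega^i_Y(t-e)\to\Omega^i_Y(t)\to\Omega^i_Y(t)|_{Y'}\to0,\label{eq:res}\\
0\to\Omega^{i-1}_{Y'}(t-e)\to\Omega^i_Y(t)|_{Y'}\to\Omega^i_{Y'}(t)\to0.\label{eq:con}
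\end{gather}

\begin{prop}\label{p:M}
Let $N\subset\bw3V_5$ be a subspace with no decomposable vectors, and let $M=G\cap\P(N^\perp)$, of dimension $m\ge3$. Then
\begin{equation*}
H^j(M,\Omega^i_M(t))=0\qquad\text{for }i+j<m\text{ and }t<i-j.
\end{equation*}
\end{prop}

\begin{proof}
By Section~\ref{s:adm}, a flag in $N$ joins $M$ to $G$ by a chain of smooth hyperplane sections. Using~\eqref{eq:res}, \eqref{eq:con}, and induction on $i$, we carry Lemma~\ref{l:KAN} along this chain. This settles the case $t<0$. The same sequences then show that
\begin{equation}\label{eq:lef}
H^j(G,\Omega^i_G)\longrightarrow H^j(M,\Omega^i_M)\quad\text{is bijective for }i+j<m,
\end{equation}
which settles the case $t=0$.

\emph{The case $t>0$, $j=0$.} We may assume $t=i-1$, with $2\le i<m$. Every $(i+1)$-dimensional subspace of a tangent space of $M$ is cut out by a linear section, and the variety of pointed linear sections is irreducible. So a nonzero twisted $i$-form stays nonzero on a general linear section of dimension $i+1\ge3$. This section is again of the type considered, so we may assume $i=m-1$. Then $\Omega^i_M(t)=T_M(-1)$.

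Since $H^1(\cO_M(-1))=0$, the Euler sequence shows that a nonzero section of $T_M(-1)$ comes from a nonzero vector $w\in N^\perp$ lying in every affine tangent space of $M$. Thus $w\wedge e=0$ for all $[e]\in M$, hence for all $e\in N^\perp$. The map $w\wedge-\colon\bw2V_5\to\bw4V_5$ therefore has rank at most $\dim N\le3$. Its rank is $5$ when $w$ is indecomposable. So $[w]\in M$, and the affine tangent space at $[w]$ is all of $N^\perp$. This contradicts the smoothness of $M$.

\emph{The case $t>0$, $j>0$.} The inequalities force $j=1$ and $(i,t)\in\{(3,1),(4,1),(4,2)\}$. For $m=6$, Lemma~\ref{l:table} applies. Only $H^1(M,\Omega^3_M(1))$ with $m=5$ remains.

By~\eqref{eq:res}, we have $H^1(\Omega^3_G(1)|_M)=0$. By~\eqref{eq:con}, it is then enough to show that the middle arrow in
\begin{equation*}
H^2(\Omega^2_G)\longrightarrow H^2(\Omega^2_M)\longrightarrow H^2(\Omega^3_G(1)|_M)\longrightarrow H^3(\Omega^3_G)
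\end{equation*}
is injective. The first arrow is bijective by~\eqref{eq:lef}. The composition is, up to sign, multiplication by the hyperplane class. By Pieri's formula, it sends $\sigma_2$ to $\sigma_3+\sigma_{2,1}$ and $\sigma_{1,1}$ to $\sigma_{2,1}$, so it is bijective in every characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vf}]
For $n=1$, the curve $X$ has genus $6$. For $n=2$, the surface $X$ is a K3 surface, and K3 surfaces have no vector fields by~\cite{RS}.

Let $n\ge3$. By Proposition~\ref{p:smooth}, the space $N=\mu(W)^\perp=K^0$ has no decomposable vectors, so Proposition~\ref{p:M} applies to $M=G\cap\P(\mu(W))$. We prove by induction on $i\ge0$ that
\begin{equation}\label{eq:X}
H^j(X,\Omega^i_X(t))=0\qquad\text{for }i+j<n\text{ and }t<i-j.
\end{equation}
Since $T_X=\Omega_X^{n-1}(n-2)$, this implies the theorem.

The variety $X$ is a divisor of degree $2$ in a smooth variety $Y$. Here $Y=M$ if $X$ is ordinary, and $Y$ is the total space of $\cO_M(1)$ if $X$ is special. The group $H^{j+1}(\Omega_X^{i-1}(t-2))$ vanishes by induction, so by~\eqref{eq:con} it suffices to show that $H^j(\Omega^i_Y(t)|_X)=0$.

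If $X$ is ordinary, $M$ has dimension $n+1$. Proposition~\ref{p:M} gives $H^j(\Omega^i_M(t))=0$ and $H^{j+1}(\Omega^i_M(t-2))=0$, and we conclude by~\eqref{eq:res}.

If $X$ is special, $M$ has dimension $n$ and $\gamma_*\cO_X=\cO_M\oplus\cO_M(-1)$. The bundle $\Omega^i_Y(t)|_X$ is an extension of $\gamma^*\Omega_M^{i-1}(t-1)$ by $\gamma^*\Omega^i_M(t)$. Its direct image is therefore filtered by $\Omega_M^i(t)$, $\Omega_M^i(t-1)$, $\Omega_M^{i-1}(t-1)$, and $\Omega_M^{i-1}(t-2)$. By Proposition~\ref{p:M}, none of these has cohomology in degree $j$. This proves~\eqref{eq:X}.
\end{proof}

\end{document}
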